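\documentclass[12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Counting prenilpotent pairs]{Counting prenilpotent pairs in
$E_{10}$ and the other hyperbolic root lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20G44; Secondary: 17B22, 11E12, 11E45}

\begin{abstract}
Let $N(k)$ be the number of Weyl group orbits of prenilpotent pairs of
$E_{10}$ roots with inner product~$k$. Allcock proved that
$N(k)\geq Ck^7$ for some $C>0$. We give an exact formula for $N(k)$,
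deduce its asymptotics, and show that the best constant is
$C=2/(8!)^2$. We also settle his prediction that, for a symmetrizable
hyperbolic root system of rank~$n$, the corresponding count is either
$0$ or at least a constant times $k^{n-3}$. This is true for every
such system of rank${}\geq6$, and false for every one of rank $4$
or~$5$.
\end{abstract}
\maketitle

\noindent
Tits' presentation \cite{Tits} of a Kac--Moody group contains a family
of commutator relations for each prenilpotent pair of real roots. A
pair is \emph{prenilpotent} if the Weyl group $W$ can make both of its
members positive, and can also make both negative. The number of
$W$-orbits of such pairs measures how many essentially different
relations there are. Throughout the paper, roots are real and pairs
are unordered unless we say otherwise.

For the root system $E_{10}$, let $N(k)$ be the number of orbits of
prenilpotent pairs with inner product~$k$. Allcock \cite{Allcock}
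proved that $N(k)\gg k^7$, in the explicit form
$N(k)>2.1\times10^{-19}(k^2-4)^{7/2}$ for $k\geq3$. His method is to
glue the span of the pair to definite lattices of rank~$8$, and to
estimate the number of these by the mass formula. He also made a
prediction for the other hyperbolic root systems, which we recall
below. We know of no later improvement of the bound and no work on the
prediction. There are two neighboring bodies of work. Orbits of some
other configurations of roots, the $\pi$-systems of overextended type,
are counted in \cite{CRRRV}. And a pair of roots with large inner
product determines a common perpendicular of two hyperplanes in
hyperbolic space, so the results surveyed in \cite{PP} bear on sums
over~$k$. They do not isolate a single~$k$.

To state our main result we set $d=k^2-4$ and
$$
Z(k)=\sum_{c\geq1}\frac{\rho_k(c)}{c^4},\qquad
\rho_k(c)=\#\{x\in\Z/c: x^2-kx+1=0\}.
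$$
Let $\chi_4$ be the nontrivial Dirichlet character mod~$4$, write
$d=2^\nu d'$ with $d'$ odd, and set
$$
\beta(d)=\sum_{e|d}\frac{\chi_4(e)}{e^3}\cdot
\begin{cases}
1&\text{if $\nu=0$,}\\
1+\chi_4(d')8^{-\nu}&\text{if $\nu\geq2$.}
\end{cases}
$$

\begin{theorem}
\label{thm-main}
Let $C=2/(8!)^2=1/812851200$. Then $N(k)>Ck^7$ for all $k\geq1$, and
$$
\liminf_{k\to\infty}\frac{N(k)}{k^7}=C,\qquad
\limsup_{k\to\infty}\frac{N(k)}{k^7}=(1.0892\ldots)\,C.
$$
More precisely, for $k\geq3$ we have
\begin{equation}
\label{eq-asymptotic}
N(k)=C\bigl(Z(k)\,d^{7/2}+140\,\beta(d)\,d^3\bigr)+O(k^5).
\end{equation}
\end{theorem}

The terms in \eqref{eq-asymptotic} are the first two of an exact
formula, for which we need more notation. We write $v^2$ for the norm
$v\cdot v$ of a vector, and $q(v)=-v^2/2$. Suppose $X$ is a lattice in
a rational quadratic space, or a coset of one. We give its $p$-adic
closure $X_p$ the translation-invariant measure of total volume~$1$,
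and for $t\neq0$ we define the local density
$$
\sigma_p(X,t)=\lim_{e\to\infty}p^e\vol\{x\in X_p:q(x)\in t+p^e\Z_p\}.
$$
Products over primes are always taken in increasing order.

The hyperbolic diagram $E_7^{++}$ is a chain of eight nodes, with a
ninth attached to the fourth. Let $B$ be its Cartan matrix, which has
determinant~$-2$, and let $\omega_1,\dots,\omega_9$ be its fundamental
weights, with inner product matrix $B^{-1}$. For a spherical
subdiagram $J$, possibly empty, let $B_J$ be its Cartan matrix and let
$P_J$ be the integer span of the $\omega_i$ with $i\notin J$. These
weights also span a face $F_J$ of the Weyl chamber, which we regard as
a hyperbolic simplex of dimension $8-|J|$. Set
$\theta_J=\prod(1-1/\delta)$, where $\delta$ runs over the degrees of
the finite Weyl group $W_J$. If $|J|\leq6$ then we define
$$
n_J(d)=\frac{\vol F_J}{\sqrt{(\det B_J)/2}}\,
\Bigl(\frac d2\Bigr)^{(7-|J|)/2}\prod_p\sigma_p(P_J,d/4).
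$$
If $|J|=7$ or~$8$ then $P_J$ has rank $2$ or~$1$. In these cases
$n_J(d)$ means the number of solutions of
$q\bigl(\sum_{i\notin J}x_i\omega_i\bigr)=d/4$ in nonnegative integers,
a solution with a zero coordinate being counted as~$\frac12$.

\begin{theorem}
\label{thm-exact}
For every $k\geq3$ we have $N(k)=\sum_J\theta_J\,n_J(k^2-4)$, where
$J$ runs over the spherical subdiagrams of $E_7^{++}$.
\end{theorem}

Apart from finitely many Euler factors, the products here are given by
values of Dirichlet $L$-functions. We work them out in full only for
$|J|\leq1$.

Now consider any symmetrizable hyperbolic root system of rank
$n\geq3$, with root lattice $\Lambda$ and with the invariant inner
product scaled to be integral. Given root norms $a$ and $b$, let
$N_{a,b}(k)$ be the number of $W$-orbits of prenilpotent pairs with
these norms and inner product~$k$. The prediction in
\cite[\S2]{Allcock} is that $N_{a,b}(k)\gg k^{n-3}$ whenever
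$N_{a,b}(k)\neq0$. The next theorem shows that this holds if and only
if $n\neq4,5$. Implied constants may depend on the root system and on
the arbitrary number $\eps>0$.

\begin{theorem}
\label{thm-general}
The set $\KK$ of integers $k>\sqrt{ab}$ with $N_{a,b}(k)\neq0$ is
infinite, and the following hold as $k$ ranges over~$\KK$.
\begin{enumerate}
\item\label{item-six}
If $n\geq6$ then $N_{a,b}(k)\asymp k^{n-3}$.
\item\label{item-five}
If $n=5$, and $\chi$ is the character of the imaginary quadratic field
$\Q(\sqrt{a\det\Lambda})$, then
$$
N_{a,b}(k)\asymp k^2\prod_{p\,|\,k^2-ab}\Bigl(1+\frac{\chi(p)}p\Bigr).
$$
\item\label{item-four}
If $n=4$ then $k^{1/2-\eps}\ll N_{a,b}(k)\ll k^{1+\eps}$.
\item\label{item-three}
If $n=3$ then $N_{a,b}(k)\ll k^\eps$.
\item\label{item-failure}
If $n=4$ or $5$ then $N_{a,b}(k)/k^{n-3}$ has lower limit $0$ and upper
limit~$\infty$. This remains true if the numerator is replaced by its
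sum over all pairs of root norms.
\item\label{item-example}
For one root system of rank~$4$, $N_{2,2}(k)=k^{1/2+o(1)}$ along an
infinite subset of~$\KK$.
\end{enumerate}
\end{theorem}

In every rank $n\geq4$ we also obtain an asymptotic formula,
\eqref{eq-general-asymptotic} below.

We follow Allcock in turning the problem into one about masses.
However, we fix one root and work in its orthogonal complement, which
is Lorentzian. Then Siegel's theorem for indefinite forms counts all
the pairs at once, with weights. We remove the weights by applying the
same theorem to the fixed spaces of elements of finite order.
Correcting a mass by the contributions of such elements is an old
idea, familiar from Eichler's class number formula. Compare also
King's use of masses to detect root systems \cite{King}.

\section{Proofs for $E_{10}$}
\label{sec-proofs}

\noindent
The lemmas in this section will be used again in
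section~\ref{sec-other}, so we begin with an arbitrary symmetrizable
hyperbolic root system, with simple roots $\alpha_1,\dots,\alpha_n$.
Recall that $\Lambda$ has signature $(n-1,1)$ and that $W$ has finite
index in its orthogonal group $\Orth(\Lambda)$. The vectors of negative
norm form two cones. Each is preserved by $W$, and one is tiled by the
Weyl chambers. For a root norm $b$, set
$$
\Lambda_b=\Bigl\{\,\sum x_j\alpha_j\in\Lambda:
b\text{ divides }x_j\alpha_j^2\text{ for all }j\Bigr\}.
$$
This lattice is $W$-invariant, since it is the intersection of
$\Lambda$ with $b/2$ times the coroot lattice. The following result
disposes of the difficulty, raised in \cite[\S2]{Allcock}, that a
vector of norm $b$ need not be a root.

\begin{lemma}[{\cite[Prop.~5.10(b)]{Kac}}]
\label{lem-roots}
The roots of norm $b$ are the vectors of norm $b$ in $\Lambda_b$.\qed
\end{lemma}

Given a root $r$ of norm $a$, we set
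$$
M=\Lambda_b\cap r^\perp,\qquad
X_{r,k}=\{s-(k/a)r: s\in\Lambda_b,\ s\cdot r=k\}.
$$
Then $M$ has signature $(n-2,1)$, and $X_{r,k}$ is empty or a coset
of~$M$. It depends only on $r$ and on $k$ mod~$ab$, because
$br\in\Lambda_b$. The stabilizer $W_r$ preserves it. Also, $W_r$ acts
on $M$ as a subgroup of finite index in $\Orth(M)$, because a
congruence subgroup of $\Orth(M)$ extends to $\Lambda$ by fixing~$r$.
For any set $X$ of vectors we write $X[t]=\{v\in X:q(v)=t\}$.

\begin{lemma}
\label{lem-reduction}
Suppose $k>\sqrt{ab}$, and set $t=(k^2-ab)/2a$. Let $\kappa=2$ if $a=b$
and $\kappa=1$ otherwise. Then
$$
N_{a,b}(k)=\frac1\kappa\sum_r\#\bigl(W_r\backslash X_{r,k}[t]\bigr),
$$
where $r$ runs over representatives for the finitely many $W$-orbits of
roots of norm~$a$.
\end{lemma}

\begin{proof}
If $s\cdot r=k$ then $v=s-(k/a)r$ has norm $s^2-k^2/a$. So by
lemma~\ref{lem-roots}, the sum counts the orbits of ordered pairs
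$(r,s)$ of roots with norms $a,b$ and inner product~$k$.

For such a pair, set $v'=r-(k/b)s$. Both $v$ and $v'$ have negative
norm, and they lie in opposite cones since $v\cdot v'=-(k/b)v^2>0$.
Therefore no element of $W$ exchanges $r$ and $s$, which accounts
for~$\kappa$. Furthermore $v\cdot r=v'\cdot s=0$, while $v\cdot s$ and
$v'\cdot r$ are negative. Perturbing $\pm v$ and $\pm v'$ shows that
each cone has an open subset on which $r$ and $s$ are both negative,
and another on which both are positive. So the pair is prenilpotent.
\end{proof}

For the next three lemmas, $V$ is any rational quadratic space of
signature $(m-1,1)$, $M$ is a lattice spanning it, $X\subseteq V$ is a
coset of $M$, and $\Gamma$ is a subgroup of finite index in $\Orth(M)$
that preserves~$X$. For rational $t>0$ we define the \emph{mass}
$$
\mu(X,\Gamma,t)=\sum_{v\in\Gamma\backslash X[t]}\frac1{|\Gamma_v|}.
$$
The stabilizers $\Gamma_v$ are finite because $v^\perp$ is definite.
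An arithmetic group has only finitely many conjugacy classes of finite
subgroups \cite[Thm.~4.3]{PR}, so
\begin{equation}
\label{eq-comparable}
\#(\Gamma\backslash X[t])\asymp\mu(X,\Gamma,t).
\end{equation}

To get an equality, we define a \emph{flat} to be a subspace of $V$
that contains a vector of negative norm and is the fixed space of some
element of~$\Gamma$. By the same finiteness theorem, there are finitely
many orbits of flats. For a flat $E$, let $\Gamma_E$ be its pointwise
stabilizer, and $\theta_E$ the proportion of elements of this finite
group whose fixed space is exactly~$E$. Let $\Gamma^E$ be the group
induced on $E$ by its setwise stabilizer. It has finite index in
$\Orth(M\cap E)$, by the argument we used for~$W_r$. The set $X\cap E$
is empty or a coset of $M\cap E$.

\begin{lemma}
\label{lem-flats}
With $E$ running over representatives for the orbits of flats,
$$
\#(\Gamma\backslash X[t])=\sum_E\theta_E\,\mu(X\cap E,\Gamma^E,t).
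$$
\end{lemma}

\begin{proof}
Sorting the elements of $\Gamma_v$ by their fixed spaces gives
$$
1=\frac1{|\Gamma_v|}\sum_{E\ni v}\theta_E|\Gamma_E|.
$$
Sum this over $v\in\Gamma\backslash X[t]$. On the right, each
$\Gamma$-orbit of pairs $(v,E)$ with $v\in E$ contributes
$\theta_E|\Gamma_E|$ divided by the order of the stabilizer of the pair.
That order is $|\Gamma_E|\cdot|(\Gamma^E)_v|$. Now collect the terms
according to the orbit of~$E$.
\end{proof}

The next lemma is a form of Siegel's theorem \cite{Siegel}, and the
argument is that of Kneser \cite{Kneser} and Weil \cite{Weil}. We
include it because we need cosets, and because we need $m=3$, where the
corresponding statement for vectors of positive norm can fail. Let
$\HH$ be the two-sheeted hyperboloid $v^2=-1$ in $V\otimes\R$, with its
hyperbolic metric.

\begin{lemma}
\label{lem-Siegel}
If $m\geq3$ then
$$
\mu(X,\Gamma,t)=\frac{\vol(\Gamma\backslash\HH)}{\sqrt{|\det M|}}\,
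(2t)^{m/2-1}\prod_p\sigma_p(X,t).
$$
\end{lemma}

\begin{proof}
Let $G=\SO(V)$, let $\A$ be the ring of ad\`eles of $\Q$, and let $K$ be
the stabilizer of $\prod_pX_p$ in the group of finite adelic points
of~$G$. Passing to a subgroup of finite index in $\Gamma$ multiplies
both sides by the index, so we may suppose $\Gamma=G(\Q)\cap K$. Let
$Y$ be the quadric $q=t$. If it has no rational point then some
$\sigma_p$ vanishes, by the Hasse--Minkowski theorem, and both sides
are~$0$. Otherwise fix $v_0\in Y(\Q)$ and let $H=\SO(v_0^\perp)$. By
Witt's theorem, $G(\Q)$ and $G(\A)$ are transitive on $Y(\Q)$ and
$Y(\A)$ respectively.

By strong approximation \cite[104:4]{OMeara}, the set $G'=G(\Q)G(\R)K$
is an open normal subgroup of $G(\A)$, of some finite index~$i$, that
contains the kernel of the spinor norm. We claim that
$G'H(\A)=G(\A)$. The spinor norms of $G'$ include $\Q^\times$
\cite[101:8]{OMeara} and $\R^\times$. Since $v_0^\perp$ contains a
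definite rational plane, those of $H(\A)$ include the norms of the
id\`eles of an imaginary quadratic field. By class field theory, these
norms and $\Q^\times$ generate a subgroup of index~$2$ in $\A^\times$,
and this subgroup does not contain $\R^\times$. The claim follows.

So $H'=H(\A)\cap G'$ has index $i$ in $H(\A)$, and $Y(\A)=G'/H'$. The
Tamagawa numbers of $G$ and $H$ are both $2$ \cite{Weil}. (When $m=3$,
the Tamagawa measure on $H$ is given by a conditionally convergent
product.) Hence $G(\Q)\backslash G'$ and $H(\Q)\backslash H'$ both have
volume $2/i$. The quotient measure on $Y(\A)$ comes from the form
$dx/dq$, with $dx$ defined by a basis for~$M$. Its $p$-adic factor gives
$X_p\cap Y(\Q_p)$ the volume $\sigma_p(X,t)$. By polar coordinates, its
real factor gives $\Gamma\backslash Y(\R)$ the volume
$$
\sigma_\infty=|\det M|^{-1/2}(2t)^{m/2-1}\vol(\Gamma\backslash\HH).
$$

Choose a continuous function $\phi_\infty$ on $Y(\R)$ with compact
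support and integral~$1$, and let $\phi$ be its product with the
characteristic function of $\prod_pX_p$. Unfolding shows that the mean
value of $\sum_{v\in Y(\Q)}\phi(g^{-1}v)$ over $G(\Q)\backslash G'$ is
$\int_{Y(\A)}\phi=\prod_p\sigma_p$. Since
$G(\Q)\backslash G'/K=\Gamma\backslash G(\R)$, this is also the mean
value of $\sum_{v\in X[t]}\phi_\infty(g^{-1}v)$ over
$\Gamma\backslash G(\R)$. The latter space has volume
$\sigma_\infty\vol H(\R)$, and the orbit of $v$ contributes
$\vol H(\R)/|\Gamma_v|$ to the integral. Therefore
$\prod_p\sigma_p=\mu/\sigma_\infty$.
\end{proof}

We will use two standard formulas for densities. Write $U$ for the
lattice $\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$.
Suppose first that $X_p=M_p$ is even unimodular of rank $2l$. Let
$\xi=1$ if it is isometric to $U^l$, and $\xi=-1$ if not. For odd $p$,
this is the Legendre symbol of $(-1)^l\det M$. Then
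\begin{equation}
\label{eq-even-density}
\sigma_p(X,t)=(1-\xi p^{-l})\sum_{j\geq0,\ p^j|t}(\xi p^{1-l})^j.
\end{equation}
Indeed, counting solutions mod~$p$ and using Hensel's lemma shows that
the primitive vectors contribute $1-\xi p^{-l}$ when $t$ is a unit, and
$(1-\xi p^{-l})(1+\xi p^{1-l})$ when $p|t$. The other vectors contribute
$p^{2-2l}\sigma_p(X,t/p^2)$. Second, suppose $X_p=U^l\oplus X'$.
Integrating \eqref{eq-even-density} over $X'$ gives
\begin{equation}
\label{eq-split-density}
\sigma_p(X,t)=(1-p^{-l})\sum_{j\geq0}p^{(1-l)j}\pi_j,
\end{equation}
where $\pi_j$ is the probability that $x\in X'$ satisfies
$q(x)\in t+p^j\Z_p$.

From now on $t$ ranges over positive rationals with a fixed common
denominator. Let $S$ be a finite set of primes, including~$2$, outside
which $t$ is integral and $X_p=M_p$ is unimodular. Set
$\Pi(t)=\prod_{p\notin S}\sigma_p(X,t)$.

\begin{lemma}
\label{lem-estimates}
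Suppose $m\geq3$.
\begin{enumerate}
\item\label{item-bad}
For fixed $p$, the density $\sigma_p(X,t)$ is a bounded, locally
constant function of $t\in\Q_p^\times$, which is positive exactly when
$t\in q(X_p)$. When positive it is $\gg|t|_p^{m/2-1}$, and even $\gg1$
if $M_p$ is isotropic.
\item\label{item-good}
We have $\Pi(t)>0$. If $m\geq5$ then $\Pi(t)\asymp1$. If $m=4$ then
$$
\Pi(t)\asymp\prod_{p\notin S,\ p|t}
\Bigl(1+\Bigl(\frac{\det M}p\Bigr)\frac1p\Bigr).
$$
If $m=3$, and $\psi$ is the character of $\Q(\sqrt{2t\det M})$, then
$$
\log\Pi(t)=\log L(1,\psi)+O\Bigl(1+\sum_{p\notin S,\ p|t}\frac1p\Bigr).
$$
In all cases $t^{-\eps}\ll\Pi(t)\ll t^\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{item-bad}) Let $\Omega$ be a compact open subset of $X_p$ not
containing~$0$. Then $q$ is a submersion on $\Omega$. So the image under
$q$ of the measure on $\Omega$ has a locally constant density $f_\Omega$
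on $\Q_p$, which is positive exactly on the compact set $q(\Omega)$. In
particular $f_\Omega$ takes finitely many values. If $0\notin X_p$ then
we take $\Omega=X_p$ and are done. Otherwise $X_p=M_p$, and with
$\Omega=M_p-pM_p$ we have
$$
\sigma_p(X,t)=\sum_{j\geq0}p^{(2-m)j}f_\Omega(t/p^{2j}).
$$
This sum is bounded, and locally finite on $\Q_p^\times$. If its $j$th
term is nonzero then $p^{2j}|t|_p\ll1$, so that term is
$\gg|t|_p^{m/2-1}$. If $M_p$ is isotropic then $f_\Omega(0)>0$, so the
term with $j=0$ is $\gg1$ for $t$ near~$0$. For the remaining $t$, the
previous bound is already $\gg1$.

(\ref{item-good}) For even $m$ the estimates follow from
\eqref{eq-even-density}. If $m=2l+1$ and $p\notin S$, then $M_p$ is the
sum of $U^l$ and a unimodular lattice of rank~$1$. In
\eqref{eq-split-density} we have $\pi_0=1$, $\pi_1\leq2/p$ and
$\pi_j\leq2p^{-j/2}$, because $p^j\pi_j$ counts the square roots of
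some residue mod~$p^j$. So $\sigma_p$ is positive and equal to
$1+O(p^{-l})$, which suffices when $l\geq2$. When $l=1$ and $p\nmid t$
we have $p^j\pi_j=1+\psi(p)$ for all $j\geq1$, hence
$\sigma_p=1+\psi(p)/p$. This gives the estimate for $m=3$. The last
assertion follows from $\sum_{p|t}1/p=o(\log t)$ as $t\to\infty$, and
from $t^{-\eps}\ll L(1,\psi)\ll t^\eps$, where the lower bound is
Siegel's.
\end{proof}

Combining the last two lemmas gives
\begin{equation}
\label{eq-mass-bound}
\mu(X,\Gamma,t)\ll
\begin{cases}
t^{m/2-1}&\text{if $m\geq5$,}\\
t^{m/2-1+\eps}&\text{if $m=3$ or $4$,}\\
t^\eps&\text{if $m\leq2$.}
\end{cases}
\end{equation}
The last line is trivial for $m=1$. For $m=2$ it is the classical
divisor bound for the number of inequivalent representations by a
binary form.

Now we specialize to $E_{10}$, where $a=b=2$ and
$\Lambda_2=\Lambda\cong U\oplus E_8$.

\begin{proof}[Proof of theorem~\ref{thm-exact}]
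All roots $r$ are $W$-equivalent. Choosing $r$ in the summand $E_8$, and
then in the summand $U$, shows that
$$
M\cong U\oplus E_7\cong\langle-2\rangle\oplus E_8.
$$
The first of these is the root lattice of $E_7^{++}$. The diagrams
$E_{10}$ and $E_7^{++}$ are simply laced and hyperbolic, and have no
symmetries. So by \cite[Cor.~5.10]{Kac}, each Weyl group consists of all
the isometries of its root lattice that preserve the two cones. The
dual lattice $M^*$ contains $M$ with index~$2$, so every isometry of $M$
extends to one of $\Lambda$ that fixes~$r$. It follows that
$\Gamma=W_r$ is the Weyl group of $E_7^{++}$.

Since $\Lambda$ is unimodular, it projects onto $M^*$. The coset
$X_{r,k}$ is $M$ for even $k$ and the other coset in $M^*$ for odd~$k$.
On these cosets $q$ takes values in $\Z$ and $\frac14+\Z$ respectively.
So lemmas \ref{lem-reduction} and~\ref{lem-flats} give
\begin{equation}
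\label{eq-E10-flats}
N(k)=\tfrac12\#\bigl(\Gamma\backslash M^*[d/4]\bigr)
=\sum_E\theta_E\cdot\tfrac12\mu(M^*\cap E,\Gamma^E,d/4).
\end{equation}
Negation exchanges the cones, so the factor $\frac12$ amounts to using
only the cone tiled by the chambers of $E_7^{++}$.

The stabilizer of a vector in this cone is conjugate to some $W_J$ with
$J$ spherical, and the fixed space of an element of a finite reflection
group is an intersection of mirrors. Therefore every flat is equivalent
to some $V_J=P_J\otimes\Q$. The pointwise stabilizer of $V_J$ is $W_J$,
of order $\prod\delta$. By the Shephard--Todd formula \cite{Solomon},
exactly $\prod(\delta-1)$ of its elements have fixed space $V_J$. So
$V_J$ is a flat and $\theta_{V_J}=\theta_J$. Also $M^*\cap V_J=P_J$, and
Jacobi's identity for the minors of $B^{-1}$ gives
$|\det P_J|=(\det B_J)/2$.

Fix a flat $E$. The hyperbolic space that it defines is tiled by faces
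of chambers. Each tile is the $\Gamma$-image of a unique $F_J$, and the
types $J$ that occur are those with $V_J$ equivalent to~$E$. An element
of $\Gamma$ carrying one tile to another preserves $E$, since each tile
spans~$E$. And distinct points of the chamber are inequivalent under
$\Gamma$. So choosing one tile of each type gives a fundamental domain
for~$\Gamma^E$.

If $\dim E\geq3$, then lemma~\ref{lem-Siegel} now shows that
$\frac12\mu(M^*\cap E,\Gamma^E,d/4)$ is the sum of $n_J(d)$ over these
types~$J$. If $\dim E=1$ then the same is true by definition. If
$\dim E=2$ then the tiles are intervals. Their interior points have
trivial stabilizer in $\Gamma^E$, while the orbit of an endpoint $v$
occurs $2/|(\Gamma^E)_v|$ times among the endpoints of the chosen tiles.
So giving each endpoint the weight $\frac12$ yields the mass in this
case too. Substituting into \eqref{eq-E10-flats} finishes the proof.
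\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-main}]
For any positive integer $d\equiv0,1$ mod~$4$, set
$T_j(d)=\sum_{|J|=j}\theta_Jn_J(d)$. The previous proof and the proof of
lemma~\ref{lem-flats} show that $T_j(d)$ is the sum, over the dominant
weights $v$ with $q(v)=d/4$, of the proportion of elements of $\Gamma_v$
whose fixed space has codimension~$j$. By \eqref{eq-mass-bound},
$$
0\leq T_j(d)\ll d^{5/2}\qquad\text{for $j\geq2$.}
$$

We will find $T_0$ and $T_1$ up to constant factors, and then use $d=1$
to determine the constants. If $v\in M^*$ has $q(v)=\frac14$, then $2v$
is a vector of norm $-2$ in $M$ whose inner products with $M$ are even.
So it spans an orthogonal summand, and the complement must be~$E_8$.
Hence there is a single dominant weight with $d=1$. Its stabilizer is
$W(E_8)$, which has order $696729600$ and contains $120$ reflections. So
\begin{equation}
\label{eq-calibration}
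T_0(1)=\frac1{696729600}=\frac76\,C,\qquad
T_1(1)=\frac{120}{696729600}=140\,C.
\end{equation}

For $T_0$ we use $M^*\cong\langle-\frac12\rangle\oplus E_8$, and
$E_8\otimes\Z_p\cong U^4$ for every~$p$. On the first summand
$q=y^2/4$. When $p=2$, only those $y$ with $y\equiv d$ mod~$2$ can
contribute. Restricting to this coset changes $\sigma_2$ by a factor of
$2$, independent of~$d$. For $d=k^2-4$ we put $y=2x-k$, so that
$(y^2-d)/4=x^2-kx+1$. Then \eqref{eq-split-density} gives the density
$(1-p^{-4})Z_p(k)$, where
$$
Z_p(k)=\sum_{j\geq0}\rho_k(p^j)p^{-4j},\qquad\prod_pZ_p(k)=Z(k).
$$
For $d=1$ the polynomial is $x^2-x$ instead. It has two roots modulo
each prime power, so $Z(k)$ is replaced by
$$
\prod_p\frac{p^4+1}{p^4-1}=\frac{\zeta(4)^2}{\zeta(8)}=\frac76.
$$
Now \eqref{eq-calibration} gives $T_0(d)=CZ(k)d^{7/2}$.

For $T_1$, note that all roots of $E_7^{++}$ are equivalent. So
$P_J\cong\langle-\frac12\rangle\oplus E_7$ whenever $|J|=1$. Since $E_7$
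is the complement of a root in $E_8$, we have
$E_7\otimes\Z_p\cong\langle-2\rangle\oplus U^3$. Thus $P_J\otimes\Z_p$
is the sum of $U^3$ and a plane on which $q=y^2/4+z^2$. For odd $p$,
\eqref{eq-even-density} gives the density
$$
(1-\chi_4(p)p^{-4})\sum_{p^j|d}\chi_4(p)^jp^{-3j}.
$$
For $p=2$ we again restrict to $y\equiv d$ mod~$2$, and
\eqref{eq-split-density} gives $\frac78\sum4^{-j}\pi_j$.

If $d$ is odd, put $y=2u+1$. Then $u^2+u$ is uniformly distributed on
$2\Z_2$, so $u^2+u+z^2$ is uniformly distributed on $\Z_2$. Hence
$\pi_j=2^{-j}$ and the density is~$1$. If $d=2^\nu d'$ with $\nu\geq2$,
put $y=2u$. Then $u^2+z^2$ is the norm form of $\Z_2[\sqrt{-1}]$. It has
valuation $e$ with probability $2^{-e-1}$, and given $e$, its odd part
is uniformly distributed on $1+4\Z_2$. So $\pi_j=2^{-j}$ for $j<\nu$,
and $\pi_j=(1+\chi_4(d'))2^{-j}$ for $j\geq\nu$. The density is then
$1+\chi_4(d')8^{-\nu}$. Altogether the product of the densities is
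proportional to $\beta(d)$, and \eqref{eq-calibration} gives
$T_1(d)=140\,C\beta(d)d^3$. This proves \eqref{eq-asymptotic}, with a
nonnegative error term.

Next we prove the inequality. We have $Z(k)\geq1$ and
$$
\beta(d)\geq\tfrac{63}{64}\Bigl(1-\sum_{e\geq3}e^{-3}\Bigr)>0.9.
$$
So $N(k)>Cd^{7/2}(1+126/\sqrt d)$ for $k\geq3$. On the other hand
$4/d<1$, so
$$
k^7\leq d^{7/2}(1+4/d)^4\leq d^{7/2}(1+60/d).
$$
Therefore $N(k)>Ck^7$. For $k=1,2$ it is enough that $N(k)\geq1$, and
suitable pairs can be found in the affine subsystem $E_9$.

It remains to find the lower and upper limits of $Z(k)$. Each $Z_p$
extends to a continuous function of $k\in\Z_p$, and their product
converges uniformly. By the Chinese remainder theorem the limits are
$\prod_p\min Z_p$ and $\prod_p\max Z_p$. The map $x\mapsto x+1/x$ from
$(\Z/p)^\times$ to $\Z/p$ cannot be onto, so $\rho_k(p)=0$ for some~$k$.
Hence $\min Z_p=1$.

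For the maximum, note that $\rho_k(p^j)$ counts the square roots of
$d/4$ mod~$p^j$, except that it vanishes if $p=2$ and $k$ is odd.
Consider the following choices of $k\in\Z_p$.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|c}
p&k&\rho_k(p),\,\rho_k(p^2),\dots&Z_p(k)\\\hline
2&2\sqrt{17}&1,2,2,4,4,8,16,16,\dots&33686537/31457280\\
3&\sqrt{13}&1,3,6,6,\dots&88601/87480\\
\geq5&5/2&2,2,\dots&(p^4+1)/(p^4-1)
\end{array}
$$
Any other sequence that arises is at most half the displayed one, at the
first place where they differ. Namely, it either drops to $0$ there, or
begins $1,2,2,4,4,8,8$ (for $p=2$), or $1,3,3$ (for $p=3$), or $1$ (for
$p\geq5$). Since $\rho_k(p^{j+1})\leq p\rho_k(p^j)$, each tail of the
series $Z_p(k)$ is at most $\frac87$ times its first term. So the
displayed values are the maxima. Their product is
$$
\frac{33686537}{31457280}\cdot\frac{88601}{87480}\cdot\frac{700}{697}
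=1.0892\ldots,
$$
as claimed.
\end{proof}

Here are two checks on the constants. The chamber $F_\emptyset$ has
volume $\pi^4/4572288000$ \cite{JKRT}. Inserting this and
$\prod_p\sigma_p=Z(k)/2\zeta(4)$ into the definition of $n_\emptyset$
gives $CZ(k)d^{7/2}$ again. Also, for $k=5$ one finds four dominant
weights, with stabilizers of types $E_7$, $E_7$, $E_6$ and $A_6A_2$. The
proportions of reflections in these groups add up to
$140\,C\cdot8892$, and indeed $21^3\beta(21)=26\cdot342=8892$.

\section{The other hyperbolic root lattices}
\label{sec-other}

\noindent
We return to the notation of lemma~\ref{lem-reduction}, so that $m=n-1$
and $t=(k^2-ab)/2a\asymp k^2$. We take $S$ to be the set of primes that
divide $2\det\Lambda$ or some root norm. For $p\notin S$, the $p$-adic
completion of $\Lambda_b$ is unimodular and splits as $\Z_pr\oplus M_p$.
So $S$ has the properties needed in lemma~\ref{lem-estimates}. Up to
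squares, $\det M=a\det\Lambda$. When $n\geq4$,
lemmas \ref{lem-reduction} and~\ref{lem-Siegel} and
\eqref{eq-comparable} give
\begin{equation}
\label{eq-order}
N_{a,b}(k)\asymp k^{n-3}\sum_r\Pi(t)\prod_{p\in S}\sigma_p(X_{r,k},t),
\end{equation}
where terms with $X_{r,k}$ empty are omitted. The constants are uniform
because only finitely many cosets $X_{r,k}$ occur. In rank~$5$ we need
one more fact to control the primes in~$S$.

\begin{lemma}
\label{lem-isotropic}
If $n=5$ then every root is orthogonal to a nonzero vector of $\Lambda$
of norm~$0$.
\end{lemma}

\begin{proof}
By Meyer's theorem $\Lambda$ is isotropic, so the Dynkin diagram has an
affine subdiagram $D$ \cite[Props.~5.7 and 5.10(c)]{Kac}. By
hyperbolicity $D$ has four nodes. Its simple roots are orthogonal to its
null vector, so we need only treat the remaining node~$i$. If $i$ lies
in another affine subdiagram then we are done. If it lies on a single
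bond then $\alpha_i$ is $W$-equivalent to a simple root of $D$, and again
we are done.

Otherwise, every connected four-node subdiagram containing $i$ is
spherical and has only multiple bonds at~$i$. So it is $B_4$ or $C_4$,
with $i$ the end node on the double bond. It follows that $i$ has a
unique neighbor $j$, that $j$ has a unique neighbor $l$ in $D$, and that
all bonds at $l$ are single. But $D$ has Coxeter type $\tilde A_3$,
$\tilde B_3$ or $\tilde C_3$. The first has no end node, and in the other
two the neighbor of each end node lies on a multiple bond. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-general}]
The group $W$ is infinite and acts irreducibly on $\Lambda\otimes\Q$. So
the roots of norm $a$ span this space, and there are infinitely many
roots of norm~$b$. The inner products between these two sets of roots
are therefore unbounded, and $\KK$ is infinite.

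(\ref{item-six}) and (\ref{item-five}). Every $M_p$ is isotropic. For
$n\geq6$ this is because $M$ has rank${}\geq5$, and for $n=5$ it follows
from lemma~\ref{lem-isotropic}. By
lemma~\ref{lem-estimates}(\ref{item-bad}), each product over $S$ in
\eqref{eq-order} is either $0$ or $\asymp1$. If $k\in\KK$ then at least
one is nonzero. Now apply lemma~\ref{lem-estimates}(\ref{item-good}).

(\ref{item-four}) and (\ref{item-three}). The upper bounds follow from
\eqref{eq-comparable} and \eqref{eq-mass-bound}. For $n=4$ and
$k\in\KK$, lemma~\ref{lem-estimates} and \eqref{eq-order} give
$$
N_{a,b}(k)\gg k^{1-\eps}\prod_{p\in S}|k^2-ab|_p^{1/2}.
$$
We use the following consequence of the $p$-adic Thue--Siegel--Roth
theorem \cite[Thm.~2.1(i)]{BEG}. If $f\in\Z[x]$ has degree $g\geq2$ and
no repeated roots, then the largest divisor of $f(k)\neq0$ composed of
primes in $S$ is $\ll|f(k)|^{1/g+\eps}$. Taking $f=x^2-ab$ shows that the
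product above is $\gg k^{-1/2-\eps}$. This proves the lower bound, with
an ineffective constant.

(\ref{item-failure}) The idea is to prescribe $k$ modulo the small
primes, as in the construction of extreme class numbers in \cite{MW}.
Fix $k_0\in\KK$ and a root $r$ whose term in \eqref{eq-order} is nonzero
at~$k_0$. By lemma~\ref{lem-estimates}(\ref{item-bad}) there is a
multiple $h$ of $ab$, composed of primes in $S$, such that
$\prod_{p\in S}\sigma_p(X_{r,k},t)$ is a positive constant on the
progression $k\equiv k_0$ mod~$h$. All large $k$ in this progression
lie in $\KK$ and satisfy $N_{a,b}(k)\gg k^{n-3}\Pi(t)$. The opposite
inequality holds for every pair of root norms, each with its own~$\Pi$.
So it suffices to find a sequence in the progression along which all
these $\Pi$ tend to $0$, and another along which they all tend
to~$\infty$. We treat both at once, with $\eta=-1$ for the first and
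$\eta=1$ for the second.

Let $\NN$ be the set of products of two root norms, let $R$ be large,
and set $y=\frac14\log R$. Besides $k\equiv k_0$ mod~$h$, we will
prescribe $k$ modulo some primes $p\leq y$ outside~$S$. Their product is
at most $R^{1/3}$, so this leaves $\gg R^{2/3}$ values of $k$ in
$[R,2R]$. For each of them and each $c\in\NN$, the number $k^2-c$ has
$O(\log R)$ prime factors, so
\begin{equation}
\label{eq-tail}
\sum_{p>y,\ p|k^2-c}\frac1p\ll1.
\end{equation}

Suppose $n=5$. Let $\PP$ be the set of primes congruent to $\eta$ modulo
$8\prod_{\ell\in S}\ell$. By quadratic reciprocity, every positive
integer composed of primes in $S$ is a square modulo each $p\in\PP$. In
particular this applies to every $c\in\NN$. Also
$\bigl(\frac{a'\det\Lambda}p\bigr)=\bigl(\frac{-1}p\bigr)=\eta$ for every
root norm~$a'$. Partition $\PP$ into sets $\PP_c$, for $c\in\NN$, each
with divergent sum of reciprocals. For $p\leq y$ outside $S$, require
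$k^2\equiv c$ mod~$p$ if $p\in\PP_c$, and $k\equiv0$ mod~$p$ if
$p\notin\PP$. Among these primes, the divisors of $k^2-c$ all lie in
$\PP$, and include all those in $\PP_c$. By \eqref{eq-tail} and
lemma~\ref{lem-estimates}(\ref{item-good}), each $\Pi^\eta$ tends to
infinity with~$R$, as required.

Suppose $n=4$. For a pair of norms with product $c$, the character in
lemma~\ref{lem-estimates}(\ref{item-good}) is the character $\psi_c$ of
$\Q\bigl(\sqrt{(k^2-c)\det\Lambda}\bigr)$. For large $p$, the
polynomials $x^2-c$ are squarefree and pairwise coprime mod~$p$. So by
Weil's bound for character sums, there are $2^{-|\NN|}p+O(\sqrt p)$
residues $k$ mod~$p$ such that
$$
\Bigl(\frac{(k^2-c)\det\Lambda}{p}\Bigr)=\eta\qquad
\text{for all $c\in\NN$.}
$$
We prescribe such a residue for each $p\leq y$ beyond a fixed bound.
Together with \eqref{eq-tail}, this gives $\Pi\asymp L(1,\psi_c)$.

The conductors of the $\psi_c$ are at most some $Q\asymp R^2$. By
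\cite[Prop.~2.2]{GS}, which is essentially due to Elliott, all but at
most $Q^{1/10}$ primitive characters $\psi$ of conductor${}\leq Q$
satisfy
\begin{equation}
\label{eq-short-product}
L(1,\psi)\asymp\prod_{p\leq(\log Q)^{30}}
\Bigl(1-\frac{\psi(p)}p\Bigr)^{-1}.
\end{equation}
A given character equals $\psi_c$ for only $O(\log R)$ values of
$k\in[R,2R]$. To see this, note that it determines the squarefree part
$D$ of $k^2-c=Dz^2$. If $D=1$ there are $O(1)$ solutions. Otherwise
$k+|z|\sqrt D$ generates one of $O(1)$ ideals of norm~$c$, and each
ideal has $O(\log R)$ generators in $[1,4R]$ since the fundamental unit
exceeds~$1.6$. So exceptional characters affect only $O(R^{1/5}\log R)$
values of $k$, and we can choose a value for which every $\psi_c$
satisfies \eqref{eq-short-product}. By Mertens' theorem the primes
between $y$ and $(\log Q)^{30}$ contribute a factor $\asymp1$, and the
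smaller primes contribute $\asymp(\log y)^\eta$. Thus each $\Pi$ is
$\asymp(\log\log k)^\eta$, which proves (\ref{item-failure}).

(\ref{item-example}) Take simple roots of norms $2,2,4,4$ forming a
cycle, with
$$
\alpha_1\cdot\alpha_2=-1,\qquad
\alpha_2\cdot\alpha_3=\alpha_3\cdot\alpha_4=\alpha_4\cdot\alpha_1=-2.
$$
Then the vectors
$$
e_0=\alpha_1,\quad e_1=\alpha_1+\alpha_4,\quad e_2=e_1+\alpha_3,\quad
e_3=2\alpha_2+e_0+e_1+3e_2
$$
are orthogonal, with norms $2,2,2,-14$. The three-node subdiagrams have
types $B_3$ and $C_3$, so the root system is hyperbolic. Its root lattice
consists of the vectors $\frac12\sum x_ie_i$ whose coordinates $x_i$ are
integers of the same parity. It has determinant $-28$, so $S=\{2,7\}$.
We have $\Lambda_2=\Lambda$, and every root of norm~$2$ is equivalent to
$r=e_0$. For odd $k$, the coset $X=X_{r,k}$ consists of the triples of
odd integers $(x_1,x_2,x_3)$, with
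$$
4q=7x_3^2-x_1^2-x_2^2.
$$

Take $k=49^j+2$, so that $t=49^jt'$ with $4t'=49^j+4$. If $49$ divides
$4q$ then $7$ divides $x_1$ and $x_2$, hence also~$x_3$. Therefore
$X[t]=7^jX[t']$, and \eqref{eq-mass-bound} applied to $t'$ gives
$N_{2,2}(k)\ll k^{1/2+\eps}$. We must also show that $k\in\KK$. Since
$4t'\equiv5$ mod~$8$, the equation $q=t'$ has a $2$-adic solution with
$x_1=x_2=1$ and $x_3$ odd. It has a $7$-adic solution with $x_3=0$,
because $x_1^2+x_2^2$ represents every unit of $\Z_7$. By lemmas
\ref{lem-Siegel} and~\ref{lem-estimates}, $X[t']$ is nonempty. So
$k\in\KK$, and (\ref{item-four}) supplies the matching lower bound.
\end{proof}

Finally, these estimates show that Siegel's product is the true
asymptotic in every rank $n\geq4$, including the ranks where the
predicted bound fails. In lemma~\ref{lem-flats}, the flat $r^\perp$
contributes the mass, and the other flats have dimension${}\leq n-2$.
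So \eqref{eq-mass-bound} gives
\begin{equation}
\label{eq-general-asymptotic}
N_{a,b}(k)=\frac1\kappa\sum_r\mu(X_{r,k},W_r,t)+O(k^{n-4+\eps}),
\end{equation}
with each mass given by lemma~\ref{lem-Siegel}. By
theorem~\ref{thm-general}, the error term is $o(N_{a,b}(k))$ as
$k\to\infty$ in~$\KK$.

\end{document}
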